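\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Gr}{\mathrm{Gr}}
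\newcommand{\Inv}{\mathrm{Inv}}\newcommand{\End}{\mathrm{End}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title{Webs and canonical bases for the planar Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of the Pl\"ucker ring of the orthogonal Grassmannian which is nonnegative on all planar Ising networks, is invariant under Kramers--Wannier duality, and has nonnegative structure constants. This solves the Ising version of the canonical basis problem of Gao--Lam--Xu in every degree. The basis comes from a category of webs for the orthogonal skew Howe duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two integers $n,d\geq 1$ are used throughout: $n$ is the number of boundary spins, and $d$ is a polynomial degree.

\subsection{The framework}

Take a ferromagnetic Ising model on a graph in a disk, and record its boundary correlations. Do the polynomial functions of these correlations have a basis in which every element is a correlation inequality, and which respects the symmetries of the disk?

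Galashin--Pylyavskyy \cite{GP}, building on work of Lis \cite{Lis}, gave this question a geometric form. Let
\[
\OG(n,2n)=\{X\in\Gr(n,2n)\mid \Delta_I(X)=\Delta_{[2n]\setminus I}(X)\text{ for all }I\},
\]
where the $\Delta_I$ are the Pl\"ucker coordinates, and let $\OG_{\geq0}(n,2n)$ be the part where all $\Delta_I\geq 0$. They identified $\OG_{\geq0}(n,2n)$ with the closure of the space of boundary correlation matrices. Kramers--Wannier duality becomes the cyclic shift $\Delta_I\mapsto\Delta_{I+1}$.

For the ordinary Grassmannian the answer is Lusztig's dual canonical basis. It is nonnegative on $\Gr_{\geq0}$ and cyclically invariant, see \cite{Lam}. Gao--Lam--Xu conjectured that planar electrical networks have a basis of the same kind \cite[Conjecture 1.4]{GLX}, and constructed it in degree two; see \cite{HKP,Kog} for further work on that degree. At the end of their introduction they ask for this program to be carried out for the Ising model and the orthogonal Grassmannian. That is the problem we treat.

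The two obvious candidates do not solve it. Restricting the dual canonical basis of $\Gr(n,2n)$ gives nonnegative functions, but they are linearly dependent. Lusztig's basis for $\so_{2n}$ is adapted to nilpotent Chevalley generators, whereas adding an edge to an Ising network is the exponential of the semisimple element
\begin{equation}\label{eq:B}
B_i=e_{i,i+1}+e_{i+1,i}\in\mathfrak{gl}_{2n}.
\end{equation}

We borrow a point of view from Sartori--Tubbenhauer \cite{ST}. They regard the orthogonal Lie algebra as a coideal subalgebra of the general linear quantum group, so that it acts on type $\mathbf A$ exterior powers. Reversing the approach of \cite{CKM}, they first build a web category, with cups and caps confined to one side, and then deduce a Howe duality from it. Up to rescaling, the elements \eqref{eq:B} are their coideal generators at $q=1$. We use the classical case of that duality, and work one categorical level higher, where positivity is automatic.

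\subsection{Main results and proof strategy}

\subsubsection{A canonical basis for Ising networks}

Let $\mathcal O_d$ be the degree $d$ part of the real homogeneous coordinate ring of $\OG(n,2n)$ in the Pl\"ucker embedding. The space $\OG_{\geq0}(n,2n)$ is a union of cells, recalled in Proposition \ref{prop:GP}.

\begin{maintheorem}\label{thm:A}
For all $n$ and $d$ there is a basis $\mathcal F_d$ of $\mathcal O_d$ with these properties.
\begin{enumerate}
\item $\mathcal F_1$ is the set of Pl\"ucker coordinates.
\item Every $F\in\mathcal F_d$ is nonnegative on $\OG_{\geq0}(n,2n)$. On each cell it is either identically zero or strictly positive.
\item Every monomial of degree $d$ in the Pl\"ucker coordinates is a nonnegative integer combination of $\mathcal F_d$.
\item The rotations and reflections of $[2n]$ permute $\mathcal F_d$.
\item The product of an element of $\mathcal F_{d'}$ and an element of $\mathcal F_{d''}$ is a nonnegative combination of $\mathcal F_{d'+d''}$.
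\end{enumerate}
\end{maintheorem}

Parts (1)--(4) give the Ising counterparts of the four parts of \cite[Conjecture 1.4]{GLX}, and of \cite[Conjecture 1.5(2)]{GLX}. Part (5) goes beyond what is asked there. In degree two we describe the basis explicitly, by two-coloured matchings (Proposition \ref{prop:two}).

\subsubsection{The route to the basis}

Let $\St^m_d=(\bigwedge\R^m)^{\otimes d}$. Skew Howe duality provides commuting actions of $\mathrm O(m)$ and $\so_{2d}$ on this space. For $m=2n$, the dual of $\mathcal O_d$ is one half of the space of $\so_{2d}$-invariants. We first find a positive basis for the whole centralizer.

\begin{maintheorem}\label{thm:B}
For $m\geq2$, the algebra $A^m_d=\End_{\so_{2d}}(\St^m_d)$ has a basis $\B^m_d$ consisting of matrices with nonnegative integer entries, such that:
\begin{enumerate}
\item $\N\B^m_d$ is closed under multiplication and contains $1$ and all $B_i$.
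\item Adding a position on the left or on the right maps $\B^m_d$ into $\N\B^{m+1}_d$.
\item $\B^m_{d'+d''}\subset\N(\B^m_{d'}\boxtimes\B^m_{d''})$, where $\boxtimes$ is the Kronecker product.
\end{enumerate}
\end{maintheorem}

In Section \ref{sec:cat} we define a category $\D$ whose objects are ladder webs and whose morphisms are explicit matrices. In Section \ref{sec:K} we identify its Grothendieck algebra with $A^m_d$, and $\B^m_d$ is the set of classes of indecomposable objects. In Section \ref{sec:main} we close off webs by cups and caps on the right. This gives an increasing chain of simplicial cones of invariants, and the chain stabilizes. Rotation preserves the limit cone and has finite order, so it permutes the extremal rays. We never have to make rotation act on $\D$ itself.

\subsection{Some further remarks}

\begin{remark}
The relations that hold in $\D$ are a characteristic two variant of those of the nil-Brauer category and the split $2$-iquantum groups of Brundan--Wang--Webster \cite{BWW1,BWW2}. Those categorify the coideal algebras whose canonical bases were introduced in \cite{BW}. Reducing to quiver Hecke algebras modulo cups and caps is also familiar from their work, and from the electrical analogue of Nehme--Stroppel \cite{NS}. Our matrix formulas are modelled on graph planar algebras \cite{Jo} and on foam evaluation \cite{RW}. Separating the colours in Proposition \ref{prop:split} is in the spirit of \cite{RoW}. We prove everything we need about $\D$ from the theorem of Khovanov--Lauda \cite{KL}.
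\end{remark}

\begin{remark}
As an $\so_{2d}$-module, $\St^m_d$ is a tensor power of the spin module; see \cite{We,BER} for its relation to coideal subalgebras. Bases of tensor invariants that are cyclically invariant up to sign are known from \cite[Chapter 28]{Lu} and \cite{FK}. The new content of Theorem \ref{thm:A} is that one basis has this symmetry together with (2), (3) and (5).
\end{remark}

\begin{remark}\label{rem:cells}
Gao--Lam--Xu also expect the basis elements which do not vanish on a cell to be linearly independent on it \cite[Conjecture 1.5(1)]{GLX}. For the Ising model this is incompatible with Theorem \ref{thm:A}(1). Indeed, for $n=2$ there is a cell consisting of one point, at which $\Delta_{13}$ and $\Delta_{14}$ are both nonzero. We do not prove a substitute for that statement.
\end{remark}

\subsection{Conventions}

We write $[m]=\{1,\dots,m\}$ and $\N=\mathbb Z_{\geq0}$, and $M^t$ for the transpose. The Cartan integers $a_{ij}$ are $2$, $-1$, $0$ for $|i-j|=0$, $|i-j|=1$, $|i-j|>1$, respectively. The index $d$ is dropped when it is clear. Inside $\D$ we work in characteristic two, so no signs occur. Classes of objects are always real matrices.

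\section{A reminder on Ising networks and Howe duality}\label{sec:reminder}

This section sets up the vector spaces and states the known results about them that we use.

\subsection{States, moves and cups}

The standard basis of $\St^m$ is indexed by tuples $(I_1,\dots,I_d)$ of subsets of $[m]$, which we call \emph{states}. It is convenient to read a state position by position. Take $2d$ \emph{letters} $x_c,\bar x_c$, where $c\in[d]$ is the \emph{colour}, and let the bar be an involution. A \emph{transversal} is a set containing one letter of each colour. We write a state as a sequence $\T=(T_1,\dots,T_m)$ of transversals, with $\bar x_c\in T_p$ if and only if $p\in I_c$.

Concatenation of such sequences is denoted by $\otimes$. Putting two sets of colours together is denoted by $\boxtimes$, so that $\St^m_{d'}\boxtimes\St^m_{d''}=\St^m_{d'+d''}$.

The \emph{sector} of $\T$ is $\chi\in(\mathbb Z/2)^m$, where $\chi_p$ is the parity of the number of barred letters in $T_p$. Let $1_\chi$ be the projection onto a sector, and let $J_p=\sum_\chi(-1)^{\chi_p}1_\chi$. Let $\kappa$ be the involution which replaces $I_1$ by its complement.

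For $1\leq i<m$ put $Z_i(\T)=T_i\setminus T_{i+1}$. Its size has the parity of $\chi_i+\chi_{i+1}$. For $z\in Z_i(\T)$, the \emph{move} $(i,z)$ exchanges $z\in T_i$ with $\bar z\in T_{i+1}$. The element $B_i$ of \eqref{eq:B} sends a state to the sum of the results of all moves $(i,z)$. The $B_i$ generate the Lie algebra $\so_m$ of the quadratic form $\sum_p(-1)^pv_p^2$, and $J_p$ is the action of the $p$th coordinate reflection.

Finally, define
\[
\cup=\textstyle\sum_T(T,\bar T)=\cup_0+\cup_1\in\St^2,\qquad \cap=\cup^t,
\]
where $\cup_0$ and $\cup_1$ collect the terms with $T$ even and odd. Cups and caps satisfy the zigzag identities, and $\cap\cup=2^d$. Let $U_i$ be $\cup\cap$ applied in positions $i,i+1$.

On $\St^2$, the states with $|Z_1|=k$ form $k$-dimensional cubes. On each cube $B_1$ is the adjacency matrix, with eigenvalues $k,k-2,\dots,-k$. There is exactly one cube of dimension $d$. Hence $\pm d$ are simple eigenvalues of $B_1$, with eigenvectors $\cup_0\pm\cup_1$, and
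\begin{equation}\label{eq:limit}
U_i=2^d\lim_{t\to\infty}e^{-td}\exp(tB_i).
\end{equation}

\subsection{Ising networks}

The Pl\"ucker vector of $X\in\OG(n,2n)$ is an element $\mathbf x\in\St^{2n}_1$, defined up to a scalar. Let $W_d\subset\St^{2n}_d$ be the span of all $\mathbf x^{\boxtimes d}$. Then $\mathcal O_d$ is the dual of $W_d$, and $\Delta_{I_1}\cdots\Delta_{I_d}$ is the coordinate function of the state $(I_1,\dots,I_d)$.

\begin{proposition}[{\cite[Sections 3 and 5]{GP}, see also \cite{HWX}}]\label{prop:GP}\leavevmode
\begin{enumerate}
\item $\OG(n,2n)$ is the connected component of the variety of maximal isotropic subspaces which contains the point with Pl\"ucker vector $\cup^{\otimes n}$.
\item $\OG_{\geq0}(n,2n)$ is a disjoint union of cells indexed by the perfect matchings of $[2n]$. Draw a matching by lower semicircles in general position, and read it from bottom to top. Insert $\cup$ at each minimum, and apply $\exp(tB_i)$ at each crossing of strands $i,i+1$, with independent parameters $t>0$. The resulting vectors in $\St^{2n}_1$ are the Pl\"ucker vectors of the points of the cell.
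\end{enumerate}
\end{proposition}

Both $\cup$ and $\exp(tB_i)$ in degree $d$ are the $d$th Kronecker powers of their degree one versions. So the recipe in (2), performed in degree $d$, produces $\mathbf x^{\boxtimes d}$.

\subsection{Skew Howe duality}

Regard $\St^m$ as the exterior algebra on variables $\theta_{pc}$, for $p\in[m]$ and $c\in[d]$. The operators
\[
\textstyle\sum_p\theta_{pc}\partial_{pc'}-\tfrac m2\delta_{cc'},\qquad
\sum_p(-1)^p\theta_{pc}\theta_{pc'},\qquad
\sum_p(-1)^p\partial_{pc}\partial_{pc'}
\]
span a Lie algebra $\g\cong\so_{2d}$, which is closed under transposition. A state has weight $(|I_c|-m/2)_c$. If the positions are divided into two sets, then $\St^m$ is the tensor product of the two corresponding $\g$-modules, by an isomorphism which is the obvious one on states up to sign. For concatenation, this sign depends only on the weights of the two factors.

The following is the classical case of the duality quantized in \cite{ST}.

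\begin{theorem}[{\cite{Ho}, \cite[Corollary 5.41]{CW}}]\label{thm:howe}
The algebra $A^m=\End_\g(\St^m)$ is generated by the $B_i$ and the $1_\chi$. An irreducible $\mathrm O(m,\C)$-module occurs in $\St^m\otimes\C$ if and only if all eigenvalues of $B_1$ on it are at most $d$. The space $\Inv_n=(\St^{2n})^\g$ complexifies to the irreducible $\mathrm O(2n,\C)$-module with partition $(d^n)$.
\end{theorem}

In particular $\Inv_1$ is spanned by $\cup_0$ and $\cup_1$. We record two consequences.

\begin{lemma}\label{lem:half}
The involution $\kappa$ preserves $\Inv_n$, and $W_d$ is its fixed space there.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:GP}(1), $W_d$ is the $\so_{2n}$-submodule generated by the invariant vector $\cup^{\otimes n}$. Irreducibility gives $\Inv_n=W_d+J_1W_d$. Now $\kappa$ fixes $W_d$ pointwise, by the definition of $\OG(n,2n)$, and it anticommutes with $J_1$.
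\end{proof}

\begin{lemma}[Cup detection]\label{lem:detect}
Let $\Pi_i$ be the spectral projection of $B_i$ for the eigenvalues $\pm d$. If a $\g$-equivariant map $M$ defined on $\St^m$ kills all states with $T_{i+1}\neq\bar T_i$, then $M=M\Pi_i$.
\end{lemma}

\begin{proof}
Write $\St^m\cong\St^2\otimes\St^{m-2}$, with positions $i,i+1$ in the first factor. The vectors $v\in\St^2$ with $M(v\otimes\St^{m-2})=0$ form a submodule. It contains all vectors of nonzero weight, hence all nontrivial irreducible summands. The sum of these summands is the kernel of $\Pi_i$.
\end{proof}

\section{The category of ladder webs}\label{sec:cat}

We now define the category $\D=\D^m_d$, verify its relations, and describe its indecomposable objects.

\subsection{Paths and generators}

\subsubsection{Paths}

A word $\bi=(i_1,\dots,i_\ell)$ in $[m-1]$ is thought of as a ladder web with $m$ uprights and $\ell$ rungs. A \emph{path} of type $\bi$ is a starting state together with successive moves $(i_1,z_1),\dots,(i_\ell,z_\ell)$. We abbreviate it to $(z_1,\dots,z_\ell)$.

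Moves $(i,z)$ and $(j,w)$ \emph{interfere} if they have the same colour and $|i-j|\leq1$. Consecutive moves which do not interfere can be swapped. For consecutive interfering moves we have $w=\bar z$ if $i=j$, and $w=z$ otherwise.

Each move requires a prescribed letter in each of the two positions it touches, and replaces that letter by its bar. This gives the following observation.
\begin{equation}\label{eq:odd}
\parbox{0.85\textwidth}{If a sequence of moves and its reversal are both paths from the same state, then in each colour every position is touched an odd number of times, or not at all.}
\end{equation}
In particular, interfering moves cannot be swapped.

\subsubsection{Weights}

Let $R=\F_2[[h,x_1,\dots,x_d]]$, with maximal ideal $\mathfrak m$, and let $\Bbbk\supset R$ be a perfect field. Square roots in $\Bbbk$ are unique. We view the letters as elements of $R$ by setting $\bar x_c=x_c+h$. Thus $z+\bar w=\bar z+w$.

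For a state $\T$ define polynomials in a variable $u$ by
\[
f_p(u)=\prod_{w\in T_p}(u+w),\qquad f(u)=\prod_{c}(u+x_c),\qquad \phi_p(u)=\frac{f_p(u)+f(u)}{h}\in R[u].
\]
Let $\Gamma$ be the $R$-algebra of functions from states to $R$ generated by the coefficients of the $\phi_p$. The coefficient of $u^{d-1}$ in $\phi_p$ is $\chi_p$, and all other coefficients take values in $\mathfrak m$. Hence $1_\chi\in\Gamma$, and $\Gamma1_\chi$ is a finite local $R$-algebra with residue field $\F_2$.

For $z\in Z_i(\T)$ put
\[
\mu_i(\T,z)=\prod_{w\in Z_i(\T)\setminus z}\frac{z+\bar w}{z+w}
=\frac{\prod_{w\in T_{i+1}\setminus\bar z}(z+w)}{\prod_{w\in T_i\setminus z}(z+w)} .
\]
Let $\T'$ be the result of the move $(i,z)$. Let $\T''$ be the result of a move $(j,w)$ from $\T$ which does not interfere with $(i,z)$. The product formulas give
\begin{equation}\label{eq:mu}
\mu_i(\T',\bar z)=\mu_i(\T,z)^{-1},\qquad
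\mu_i(\T'',z)=\Big(\frac{z+w}{z+\bar w}\Big)^{a_{ij}}\mu_i(\T,z).
\end{equation}
Here and below a zeroth power is read as $1$. Partial fractions give
\begin{equation}\label{eq:partial}
\frac{f_{i+1}(u)}{f_i(u)}=\prod_{w\in Z_i(\T)}\frac{u+\bar w}{u+w}=1+h\sum_{v\in Z_i(\T)}\frac{\mu_i(\T,v)}{u+v}.
\end{equation}

\subsubsection{The definition}

Consider the category whose objects are words, and whose morphisms $\bi\to\mathbf j$ are the $\Bbbk$-linear maps between the spans of paths which preserve the starting state and the final state. It is monoidal under concatenation.

\begin{definition}
Take the $R$-linear monoidal subcategory generated by the following morphisms, where $\mu_z=\mu_i(\T,z)$ and $\T$ is the starting state.
\begin{enumerate}[label=$\vartriangleright$]
\item The \emph{coupons}: elements of $\Gamma$, as endomorphisms of the empty word $\varnothing$.
\item The \emph{dot} $y\colon(i)\to(i)$, which multiplies the path $(z)$ by $z$.
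\item The \emph{unit} $\eta\colon\varnothing\to(i,i)$, given by $\T\mapsto\sum_{z\in Z_i(\T)}\mu_z^{1/2}(z,\bar z)$, and the \emph{counit} $\ve=\eta^t$.
\item The \emph{crossing} $\psi\colon(i,j)\to(j,i)$, given by
\begin{equation}\label{eq:psi}
\psi(z,w)=(z+w)^{-a_{ij}/2}(w,z)+\frac{\delta_{ij}}{z+w}(z,w)
+\delta_{ij}\delta_{w,\bar z}\sum_{v\in Z_i(\T)}\frac{(\mu_v\mu_z)^{1/2}}{v+\bar z}(v,\bar v).
\end{equation}
The first term is omitted when the two moves interfere.
\end{enumerate}
The category $\D$ is obtained from this subcategory by adjoining direct sums and direct summands.
\end{definition}

We call the three terms of \eqref{eq:psi} the \emph{swap}, \emph{vertical} and \emph{horizontal} terms. Morphisms are drawn as string diagrams with unoriented strands labelled by $[m-1]$. In these diagrams $\eta$ and $\ve$ are minima and maxima, and coupons sit in regions. A subscript $k$ means that a generator acts starting at the $k$th strand. We put $\pi=\eta\ve$.

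\subsection{The relations}

\begin{lemma}\label{lem:rel}
The following hold in $\D$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item \emph{Isotopy.} The zigzag identities hold for $\eta$ and $\ve$. Moreover $\ve_1\psi_2=\ve_2\psi_1$ and $\psi_2\eta_1=\psi_1\eta_2$.
\item \emph{Dot slides.} $\ve y_1=\ve(y_2+h)$, and $y_1\psi+\psi y_2=y_2\psi+\psi y_1=\delta_{ij}(1+\pi)$ on $(i,j)$.
\item \emph{Coupon slides and circle removal.} A coupon on one side of a strand is a polynomial in the dot and in coupons on the other side. Dotted circles are coupons.
\item \emph{Kink removal.} $\ve\psi=0$ and $\psi\eta=0$.
\item \emph{Bigon removal.} On $(i,j)$, the composite $\psi\psi$ is $0$, $y_1+y_2$ or $1$, according as $a_{ij}=2$, $-1$ or $0$.
\item \emph{Triangle move.} On $(i,j,k)$, the sum $\psi_1\psi_2\psi_1+\psi_2\psi_1\psi_2$ is $1$ if $i=k=j\pm1$. If the labels are a nontrivial cyclic permutation of such a triple, it is the corresponding rotation of the identity diagram, which factors through a word of length one. In all other cases it is $0$.
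\end{enumerate}
\end{lemma}

\begin{proof}
\step{(D1)} The zigzag identities are the first equation of \eqref{eq:mu}. We compare $\ve_1\psi_2$ and $\ve_2\psi_1$ on $(i,j,i)$ term by term. The swap terms contribute only on paths $(z,w,\bar z)$ in which the first two moves do not interfere. Their coefficients are
\[
(\bar z+w)^{-a_{ij}/2}\mu_i(\T,z)^{1/2}\quad\text{and}\quad(z+w)^{-a_{ij}/2}\mu_i(\T'',z)^{1/2},
\]
and these agree by \eqref{eq:mu}.

Now let $i=j$. The vertical term of $\ve_1\psi_2$ and the horizontal term of $\ve_2\psi_1$ both send $(z,\bar z,v)$ to $\mu_z^{1/2}(\bar z+v)^{-1}(v)$. The two remaining terms both send $(z,w,\bar w)$ to $\mu_i(\T',w)^{1/2}(z+w)^{-1}(z)$. The relation for $\eta$ follows by using zigzags. Thus undotted diagrams can be moved by planar isotopies.

\step{(D2)} This is read off from the definitions. The swap term cancels, and the denominators of the other two terms are cleared.

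\step{(D3)} The move $(i,z)$ adds $f_i(u)/(u+z)$ to $\phi_i$, adds $f_{i+1}(u)/(u+\bar z)$ to $\phi_{i+1}$, and leaves the other $\phi_p$ unchanged. Expanding in $u^{-1}$ gives the first claim. By \eqref{eq:partial}, the circle with $r$ dots, $\sum_vv^r\mu_v$, is a coefficient in the expansion of $(\phi_i+\phi_{i+1})/f_i$. So it lies in $\Gamma$.

\step{(D4)} We have $\ve\psi(z,\bar z)=\mu_z^{1/2}\big(h^{-1}+\sum_v\mu_v/(v+\bar z)\big)$. This vanishes by \eqref{eq:partial} at $u=\bar z$. The matrix of $\psi$ on $(i,i)$ is symmetric, so $\psi\eta=0$ as well.

\step{(D5)} For $i\neq j$ this is immediate, since $y_1+y_2$ vanishes on a pair of interfering moves. Let $i=j$. On paths with two different colours, $\psi=(1+s)/(z+w)$ where $s$ is the swap, so $\psi^2=0$ there. By (D2) and (D4), $\psi^2$ commutes with $y_1$. Hence it is diagonal on the paths $(z,\bar z)$. It kills $\eta(\T)$, in which all these paths occur, so it is zero.

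\step{(D6)} Rotating by one endpoint exchanges the two triangles and replaces $(i,j,k)$ by $(j,k,i)$. So we may assume that the labels are distinct or that $i=k$. Let $\Omega$ be the sum of the two triangles, plus the identity if $i=k=j\pm1$. We must show that $\Omega=0$.

We first check that $y_r\Omega=\Omega y_{4-r}$ for $r=1,2,3$. For distinct labels this is (D2). If $i=k\neq j$, it is clear for $r=2$. For $r=1$, sliding the dot through the two triangles produces the error
\[
\psi_1(1+\pi_2)\psi_1+\psi_2(1+\pi_1)\psi_2=\psi_1^2+\psi_2^2,
\]
where we used (D1). By (D5) this cancels the error coming from the identity term of $\Omega$. The case $r=3$ is symmetric. If $i=j=k$, the same error occurs for $r=1$ and is now zero. There is the additional error
\[
(1+\pi_1)\psi_2\psi_1+\psi_2\psi_1(1+\pi_2)=\eta_1\ve_2\psi_1^2+\psi_2^2\eta_1\ve_2=0 .
\]
The cases $r=2,3$ then follow by rotation.

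Hence $\Omega$ can have a nonzero entry only from a path $(z_1,z_2,z_3)$ to its reversal. If no two of the three moves interfere, only the swap terms contribute to this entry. The two triangles then give the same product of weights, so the entry is zero.

Otherwise \eqref{eq:odd} forces all three moves to have the same colour and the same label. So the only entries left are the diagonal ones at the paths $(z,\bar z,z)$, for $i=j=k$. These vanish because $\Omega\eta_1=0+\psi_2\psi_1^2\eta_2=0$.
\end{proof}

\subsection{Some useful lemmas}

A diagram is \emph{reduced} if it has no closed strand, no strand crosses itself, and no two strands cross twice.

\begin{lemma}[Straightening]\label{lem:span}
Choose one reduced diagram for each label-preserving matching of the letters of two words. The morphisms between these words are spanned by the chosen diagrams, decorated by dots at the ends of the strands and by a coupon in the leftmost region. A diagram with $r$ crossings is a combination of such diagrams with at most $r$ crossings. In particular, all morphism spaces of $\D$ are finitely generated over $R$.
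\end{lemma}

\begin{proof}
We induct on the number of crossings. By (D1)--(D3) and (D6), modulo diagrams with fewer crossings we may move decorations freely, and we may perform isotopies and triangle moves.

We use the standard facts on curves in a disk that go back to Steinitz, see \cite{CIM,CGV}. First, two reduced diagrams of the same matching are related by isotopies and triangle moves. Second, these moves turn any diagram that is not reduced into one with an empty circle, an empty monogon or an empty bigon. Circles are removed by (D3). Monogons and bigons are combinations of diagrams with fewer crossings, by (D4) and (D5).

Finite generation follows because $\Gamma$ is finite over $R$ and each dot is a root of $\prod_c(y+x_c)(y+\bar x_c)$.
\end{proof}

Since $R$ is complete local, $\D$ is a Krull--Schmidt category. Let $\K$ be its split Grothendieck ring tensored with $\R$, and let $\beta_i$ be the class of the word $(i)$. The indecomposable objects form a basis of $\K$ with structure constants in $\N$. Let $\K_\ell$ be the span of the summands of words of length at most $\ell$.

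Let $H_\ell$ be the quiver Hecke algebra over $\F_2$ of type $\mathbf A_{m-1}$ on $\ell$ strands. It is generated by idempotents $e(\bi)$, dots and crossings. Its relations are those of (D2), (D5) and (D6), with everything involving $\eta$ or $\ve$ deleted. We use the following facts about its simple modules $L$ on which the dots are nilpotent \cite[Theorem 1.1 and Sections 2--3]{KL}.
\begin{enumerate}[label=$\vartriangleright$]
\item They are absolutely simple.
\item Their characters $\bi\mapsto\dim e(\bi)L$ are linearly independent.
\item For $\ell=3$ and $|i-j|=1$, these characters vanish on $(i,i,j)-2(i,j,i)+(j,i,i)$.
\item For $m=2$ there is exactly one such $L$. It has dimension $\ell!$, and $y_1^{\ell-1}\neq0$ on it.
\end{enumerate}

\begin{lemma}\label{lem:klr}
Fix a starting sector $\chi$. The indecomposable objects in this sector which are summands of a word of length $\ell$, but of no shorter word, are labelled by some of the modules $L$ above. The object $P_L$ occurs in $1_\chi\bi$ with multiplicity $\dim e(\bi)L$, and $\End(P_L)$ has residue field $\F_2$. Consequently:
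\begin{enumerate}
\item $\K_\ell$ is spanned by the elements $1_\chi\beta_{i_1}\cdots\beta_{i_r}$ with $r\leq\ell$ and $\chi$ arbitrary.
\item $\beta_i^2\beta_j-2\beta_i\beta_j\beta_i+\beta_j\beta_i^2\in\K_2$ for $|i-j|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the endomorphism algebra of the sum of all $1_\chi\bi$ of length $\ell$, and divide by the morphisms which factor through shorter words. The objects in question correspond to the simple modules of this quotient.

By Lemmas \ref{lem:rel} and \ref{lem:span}, the quotient is a quotient of $\Gamma1_\chi\otimes H_\ell$, and it is finite over $R$. On a simple module, the central local ring $\Gamma1_\chi$ acts through $\F_2$, and $y^{2d}=0$ for each dot. So this module is one of the $L$, which proves the first part.

Linear independence of the characters expresses $[P_L]$ through words of length $\ell$, modulo $\K_{\ell-1}$. This gives (1) by induction. The vanishing of the characters gives (2).
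\end{proof}

\section{Connecting ladder webs and Howe duality}\label{sec:K}

In this section we prove Theorem \ref{thm:B}. To an object $P$ of $\D$ we attach a matrix. Its $(\T,\T')$ entry is the dimension of the part of $P$ lying in the span of the paths from $\T$ to $\T'$. The entries lie in $\N$, and the matrix is nonzero if $P\neq0$. This defines an algebra homomorphism with $\beta_i\mapsto B_i$ and $1_\chi\mapsto1_\chi$. By Lemma \ref{lem:klr}(1) and Theorem \ref{thm:howe}, it is a surjection
\begin{equation}\label{eq:K}
\K\longrightarrow A^m .
\end{equation}

The generators on strands labelled $i$ involve only $T_i$ and $T_{i+1}$. So adding an inert position on either side defines a monoidal functor $\D^m\to\D^{m+1}$. On matrices it induces $M\mapsto M\otimes1$ or $M\mapsto1\otimes M$.

\subsection{The Grothendieck algebra}

\subsubsection{Two positions}

\begin{lemma}\label{lem:ranktwo}
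For $m=2$ the map \eqref{eq:K} is injective, and $U_1$ is the matrix of an object.
\end{lemma}

\begin{proof}
Fix a starting sector $\chi$, and let $k\in\{d,d-1\}$ have the parity of $\chi_1+\chi_2$. We claim that the first dot is a root of a monic polynomial of degree $k$ over $\Gamma1_\chi$, whose lower coefficients take values in $\mathfrak m$. For $k=d$ take $f_1(u)$. For $k=d-1$ take
\[
\frac{f_1(u)+f_2(u+h)}{h}=\phi_1(u)+\phi_2(u+h)+\frac{f(u)+f(u+h)}{h}.
\]
This vanishes on $Z_1(\T)$, and its leading coefficient is $\chi_1+\chi_2+d=1$.

It follows that $y_1^k=0$ on every module $L$ occurring in Lemma \ref{lem:klr}, which forces $\ell\leq k$. So $1_\chi\K$ is spanned by $1_\chi\beta_1^\ell$ for $0\leq\ell\leq k$. The sector contains a vertex $\T$ of a $k$-dimensional cube. In row $\T$, the matrix $B_1^\ell$ has entries $\ell!$ at distance $\ell$ and zeros at larger distance. Hence the $k+1$ spanning elements have independent images, and \eqref{eq:K} is injective.

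In particular there is exactly one new indecomposable $P_\ell$ for each $\ell\leq k$. It has multiplicity $\ell!$ in the word of length $\ell$. So in row $\T$ its entries are $1$ at distance $\ell$ and $0$ at larger distance.

By \eqref{eq:limit}, $1_\chi U_1$ is a nonnegative real combination of the $P_\ell$. Its entries are integers, so the unitriangularity just found makes the coefficients integers.
\end{proof}

\subsubsection{Any number of positions}

\begin{proposition}\label{prop:K}
The map \eqref{eq:K} is an isomorphism for all $m\geq2$.
\end{proposition}

\begin{proof}
Let $m\geq3$.

\step{Relations in $\K$} By (D5), $\beta_i$ and $\beta_j$ commute for $|i-j|>1$. For $|i-j|=1$, consider $1_\chi[\beta_i,[\beta_i,\beta_j]]$. By Lemma \ref{lem:klr} it is a combination of words of length at most two which change the sector in the same way as $\beta_j$. The only such word is $(j)$. So the element is a multiple of $1_\chi\beta_j$. Either $1_\chi\beta_j=0$, or its matrix is nonzero and the multiple can be computed in $A^m$. In both cases we obtain
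\[
[\beta_i,[\beta_i,\beta_j]]=\beta_j .
\]
These relations present $\so_m$. Indeed, the associated graded Lie algebra satisfies the Serre relations of the nilpotent radical of $\mathfrak{sl}_m$, so the dimension is at most $\binom m2$.

Finally, Lemma \ref{lem:ranktwo} and the functors $\D^2\to\D^m$ give
\begin{equation}\label{eq:poly}
1_\chi\prod_{|k|\leq d,\ k\equiv\chi_i+\chi_{i+1}\ (\mathrm{mod}\ 2)}(\beta_i-k)=0 .
\end{equation}

\step{Comparison with $\mathrm O(m)$} Extend scalars to $\C$. The kernel of $U(\so_m)\to\K$ is stable under the adjoint group, and it contains a nonzero polynomial in $B_1$. The standard basis of $\so_m$ consists of multiples of conjugates of $B_1$. So $\K$ is finite-dimensional, by the Poincar\'e--Birkhoff--Witt theorem.

By \eqref{eq:poly}, each $\beta_i$ is diagonalizable with integer eigenvalues, and $\exp(\pi\sqrt{-1}\,\beta_i)=J_iJ_{i+1}$. Here $\pi$ is the real number. Hence $\so_m\to\K$ integrates to $\mathrm{SO}(m,\C)$. Together with $J_1$ it gives a representation of $\mathrm O(m,\C)$ whose image contains all $J_p$, and therefore spans $\K$.

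So $\K$ is semisimple, and its simple modules are irreducible $\mathrm O(m,\C)$-modules on which $B_1$ has eigenvalues at most $d$. By Theorem \ref{thm:howe} all of them occur in $\St^m\otimes\C$. Thus $\K$ acts faithfully.
\end{proof}

Let $\B^m$ be the set of matrices of the indecomposable objects, and let $A^m_{\geq0}$ be the cone it spans. We have now proved Theorem \ref{thm:B}(1) and (2). We also know that $\N\B^m$ contains all $1_\chi$ and all $U_i$.

\begin{lemma}\label{lem:sym}
Conjugation by $\kappa$, and conjugation by the reversal of the positions, permute $\B^m$.
\end{lemma}

\begin{proof}
The automorphism $x_1\mapsto x_1+h$ of $R$, combined with $\kappa$, preserves $\Gamma$ and all other generators of $\D$. Reversing the positions turns the move $(i,z)$ into $(m-i,\bar z)$. This replaces $y$ by $y+h$, and preserves $\Gamma$, $\eta$, $\ve$ and $\psi$.
\end{proof}

\subsection{Separating the colours}

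Here characteristic two is essential: the involution $z\mapsto z+h$ commutes with all translations.

\begin{proposition}\label{prop:split}
If $d=d'+d''$, then $\B^m_d\subset\N(\B^m_{d'}\boxtimes\B^m_{d''})$.
\end{proposition}

\begin{proof}
Call the first $d'$ colours \emph{low} and the others \emph{high}. Let $R'=\F_2((\xi))[[h,x'_1,\dots,x'_d]]$. Embed $R$ in $R'$ by $x_c\mapsto x'_c$ for low $c$, and by $x_c\mapsto\xi+x'_c$ for high $c$. We enlarge $\Bbbk$ accordingly and replace $\D$ by its $R'$-span.

Let $\mathcal E$ be the $R'$-span of the Kronecker products of morphisms of $\D_{d'}$ and $\D_{d''}$, built from the low and the high variables $x'_c$. Adding $\xi$ to all high letters changes the dot by a scalar. It changes neither the $R'$-algebra of coupons nor the other generators.

By Lemma \ref{lem:klr}, indecomposable objects $P'$ and $P''$ of the two factors have endomorphism rings with residue field $\F_2$. Hence $P'\boxtimes P''$ has a local endomorphism ring in $\mathcal E$. So the matrix of every idempotent of $\mathcal E$ lies in $\N(\B_{d'}\boxtimes\B_{d''})$. It remains to move the idempotents of $\D$ into $\mathcal E$.

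\step{Sorting} The sum of a low letter and a high letter is a unit of $R'$. So the projections of a strand onto its low and its high letters are polynomials in the dot. The component of $\psi$ from (high, low) to (low, high) consists of the swap term only. It is invertible, its inverse being the opposite component times a polynomial in the dots. Therefore each word is isomorphic to a sum of \emph{sorted} objects, which consist of low strands followed by high strands. A path in a sorted object is a pair of a low path and a high path.

Apply Lemma \ref{lem:span} to two sorted objects. The projections slide along strands modulo diagrams with fewer crossings. So we only need matchings that join low ends to low ends and high ends to high ends, and we may insert the projections on every edge. For such a matching we choose a reduced diagram whose low strands lie to the left of its high strands.

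Thus the morphisms are spanned by coupons times juxtapositions of a low diagram and a high diagram. The coupons lie in $\mathcal E$, because $f_p$ is the product of its low and high versions.

\step{Removing the interaction} Along the low diagram, the high part of the state is constant. The only way it enters the low generators is through a factor of $\mu_i(\T,z)$, namely
\[
\nu(z)=\frac{f^{\mathrm{hi}}_{i+1}(z)}{f^{\mathrm{hi}}_i(z)}=1+h\,r(z),\qquad
r=\frac{\phi^{\mathrm{hi}}_i+\phi^{\mathrm{hi}}_{i+1}}{f^{\mathrm{hi}}_i}.
\]
It satisfies $\nu(z)\nu(\bar z)=1$. Let $\tau=\chi^{\mathrm{hi}}_i+\chi^{\mathrm{hi}}_{i+1}$, so that $r(z)\equiv\tau/\xi$ modulo the maximal ideal of $R'$. Fix a high letter $x$ and define
\[
g(z)=r(z)\ \text{ if }\tau=1,\qquad
g(z)=\frac{(z+x)+\nu(z)(\bar z+x)}{h}=1+(\bar z+x)r(z)\ \text{ if }\tau=0.
\]
In both cases $g(z)$ is a unit, and $g(z)=\nu(z)g(\bar z)$. Moreover, $g$ is a rational function whose coefficients are high coupons and whose denominator is a unit. So $g(y)$, its inverse and its divided differences are polynomials in dots and coupons.

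Rescale every path by the product of $(g(z)g(\bar z))^{1/4}$ over its low moves, using for each move the function $g$ of its label. The coefficients of $\eta$ and $\ve$ become those of $\D_{d'}$, multiplied by $g(z)$ and by $g(\bar z)^{-1}$ respectively. The swap and vertical terms of $\psi$ do not change. The horizontal term becomes that of $\D_{d'}$ multiplied by $g(v)/g(\bar z)$. So $\psi$ differs from the crossing of $\D_{d'}$ by the morphism $\pi$ of $\D_{d'}$, decorated with
\[
\frac{g(v)+g(\bar z)}{(v+\bar z)\,g(\bar z)} .
\]
All low generators now lie in $\mathcal E$. The same rescaling for the high moves, with the roles exchanged, puts the high generators in $\mathcal E$.

Rescaling paths does not change the matrix of an object, so we are done.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\section{Main results}\label{sec:main}

We now pass from the algebras $A^m$ to the invariants, and from there to functions on Ising networks.

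\subsection{The cone of invariants}

\begin{definition}
For $N\geq n$ let
\[
C_n^N=\big\{(1\otimes\cap^{\otimes(N-n)})\,M\,\cup^{\otimes N}\ \big|\ M\in A^{2N}_{\geq0}\big\}\subset\Inv_n,
\qquad C_n=\bigcup_{N\geq n}C_n^N .
\]
\end{definition}

Replacing $M$ by $M\otimes1\otimes1$ shows that $C_n^N\subset C_n^{N+1}$.

\begin{lemma}[Stabilization]\label{lem:stable}
The cone $C_n$ is spanned by a basis of $\Inv_n$ whose elements have coordinates in $\N$.
\end{lemma}

\begin{proof}
\step{Each $C_n^N$ is simplicial} Put $k=N-n$, and define an injective linear map
\[
\iota_N\colon\Inv_n\to A^{2N},\qquad v\mapsto(v\otimes\cup_0^{\otimes k})(\cup_0^{\otimes N})^t .
\]
Apply Lemma \ref{lem:detect} to a matrix in $A^{2N}$ and to its transpose. It shows that the image of $\iota_N$ is described by a support condition. Namely, the nonzero columns must be indexed by states occurring in $\cup_0^{\otimes N}$, and the nonzero rows by states whose last $2k$ positions occur in $\cup_0^{\otimes k}$.

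The image also equals $p'A^{2N}p$, where $p=(\cup_0\cup_0^t)^{\otimes N}$ and $p'=1\otimes(\cup_0\cup_0^t)^{\otimes k}$. These two matrices are products of $U_i$'s and of sums of sector projections, so they lie in $\N\B^{2N}$. Hence the image is spanned by the elements $p'bp\in\N\B^{2N}$, for $b\in\B^{2N}$.

All matrices in $\B^{2N}$ are nonnegative. So each basis element occurring in $p'bp$ satisfies the support condition, and lies in the image. Therefore
\[
\mathcal B^N=\iota_N^{-1}(\B^{2N})
\]
is a basis of $\Inv_n$. Its elements have coordinates in $\N$, because $\cup_0$ has coordinates $0$ and $1$.

This basis spans the cone $C_n^N$. Indeed, if $\iota_N(v)\in A^{2N}_{\geq0}$, then taking $M=\iota_N(v)$ shows that $v\in C_n^N$. Conversely, if $v\in C_n^N$ comes from $M$, then
\[
\iota_N(v)=\big(1\otimes(\cup_0\cap)^{\otimes k}\big)\,M\,(\cup\cup_0^t)^{\otimes N}\in A^{2N}_{\geq0}.
\]

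\step{The chain stops} We have $\iota_{N+1}(v)=\iota_N(v)\otimes\cup_0\cup_0^t$. Hence $\mathcal B^N\subset\N\mathcal B^{N+1}$. The transition matrix is invertible and has entries in $\N$, so it is entrywise at least some permutation matrix.

Consider the sum of all coordinates of all elements of $\mathcal B^N$. This positive integer weakly decreases with $N$, and it decreases strictly unless the transition matrix is a permutation matrix. So $\mathcal B^N$ is eventually constant.
\end{proof}

\begin{lemma}[Planar operations]\label{lem:planar}
The family of cones $C_n$ is preserved by:
\begin{enumerate}
\item the operators $B_i$ and $1_\chi$;
\item inserting $\cup$, or applying $\cap$, at any place;
\item $\kappa$, and the rotations and reflections of the positions.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=(1\otimes\cap^{\otimes k})M\cup^{\otimes N}$, with $k=N-n\geq1$.

(1) An element $M'\in A^{2n}_{\geq0}$ replaces $M$ by $(M'\otimes1)M$. In particular the $U_i$ preserve $C_n$ too.

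(2) Applying $\cap$ to the last two positions preserves the cones by definition. So does appending a cup, since
\[
v\otimes\cup=(1\otimes\cap^{\otimes(k-1)})\,U_{2n+1}M\,\cup^{\otimes N}.
\]
By the zigzag identities, a cup or a cap at any other place is a composite of these two operations and of $U_i$'s.

(3) For $\kappa$ and for the reversal, use Lemma \ref{lem:sym}. After the reversal the caps are on the left, which is allowed by (2).

For the rotation, let $\mathsf n(w)=\sum_TT\otimes w\otimes\bar T$ be the vector $w$ nested inside a cup. The zigzag identities give
\[
\mathsf n(M\cup^{\otimes N})=\big(1\otimes MU_1U_3\cdots U_{2N-1}\otimes1\big)\,\cup^{\otimes(N+1)} .
\]
By Theorem \ref{thm:B}(2) this lies in $C_{N+1}$. Applying $k$ caps, we get $\mathsf n(v)\in C_{n+1}$. Now apply a cap to the first two positions of $\mathsf n(v)$. The result lies in $C_n$, and it is the image of $v$ under $(T_1,\dots,T_{2n})\mapsto(T_2,\dots,T_{2n},T_1)$.
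\end{proof}

\subsection{The canonical basis}

Let $\mathcal B_d$ be the set of primitive integer vectors on the extremal rays of $C_n$. It is a basis of $\Inv_n$. By Lemma \ref{lem:planar}(1), each of its elements lies in a single sector.

The maps in Lemma \ref{lem:planar}(3) are permutation matrices of finite order which preserve $C_n$. So they are automorphisms of $C_n$, and they permute $\mathcal B_d$. The involution $\kappa$ changes every sector, so it has no fixed point in $\mathcal B_d$. By Lemma \ref{lem:half}, the vectors $v+\kappa v$ for $v\in\mathcal B_d$ form a basis of $W_d$.

\begin{definition}
The \emph{Ising canonical basis} $\mathcal F_d$ is the dual basis of $\mathcal O_d$. Equivalently, its elements $F_v=F_{\kappa v}$ are defined by
\begin{equation}\label{eq:F}
\mathbf x^{\boxtimes d}=\sum_{v\in\mathcal B_d}F_v(\mathbf x)\,v .
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
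(1) For $d=1$ each sector is a single state. So $\mathcal B_1$ is the standard basis of $\bigwedge^n\R^{2n}$, and \eqref{eq:F} gives the Pl\"ucker coordinates.

(2) Parametrize a cell as in Proposition \ref{prop:GP}(2), and expand the exponentials. By Lemma \ref{lem:planar}(1) and (2), $\mathbf x^{\boxtimes d}$ is a convergent power series in the parameters with coefficients in $C_n$. Hence $F_v(\mathbf x)$ is a power series with nonnegative coefficients. For positive parameters it is either always zero or always positive.

(3) Taking the coordinate of a state in \eqref{eq:F} gives
\[
\Delta_{I_1}\cdots\Delta_{I_d}=\sum_{v\in\mathcal B_d}v(I_1,\dots,I_d)\,F_v ,
\]
and the coefficients lie in $\N$.

(4) Rotations and reflections permute $\mathcal B_d$ and commute with $\kappa$.

(5) Let $d=d'+d''$. Cups and caps in degree $d$ are Kronecker products of those in degrees $d'$ and $d''$. So by Theorem \ref{thm:B}(3), every $v\in\mathcal B_d$ can be written as
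\[
v=\sum_{v'\in\mathcal B_{d'},\ v''\in\mathcal B_{d''}}c^v_{v'v''}\,v'\boxtimes v'',\qquad c^v_{v'v''}\geq0 .
\]
Substitute this into \eqref{eq:F} and compare with $\mathbf x^{\boxtimes d'}\boxtimes\mathbf x^{\boxtimes d''}$. We obtain $F_{v'}F_{v''}=\sum_vc^v_{v'v''}F_v$.
\end{proof}

\subsection{Degree two}

A \emph{two-coloured matching} is a perfect matching of $[2n]$ whose arcs are marked even or odd, such that no two arcs with the same mark cross. Call it \emph{compatible} with a pair $(I,J)$ if every odd arc joins $I\setminus J$ to $J\setminus I$, and every even arc joins $I\cap J$ to the complement of $I\cup J$.

\begin{proposition}\label{prop:two}
The basis $\mathcal F_2$ consists of functions $F_\sigma$, indexed by two-coloured matchings $\sigma$ up to exchanging the two marks. They satisfy
\[
\Delta_I\Delta_J=\sum_{\sigma\text{ compatible with }(I,J)}F_\sigma .
\]
\end{proposition}

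\begin{proof}
Let $v_\sigma$ be the sum of the states compatible with $\sigma$. It is obtained by placing $\cup_0$ on each even arc and $\cup_1$ on each odd arc. The involution $\kappa$ exchanges the marks. By \eqref{eq:F} it suffices to show that $\mathcal B_2$ is the set of all $v_\sigma$.

If $\chi_i\neq\chi_{i+1}$, then $T_i$ and $T_{i+1}$ differ in exactly one colour, and $B_i$ simply exchanges them. These exchanges are mutually inverse and preserve $C_n$. Using them, we may assume that all even positions precede all odd ones. Then $\sigma$ is noncrossing, and $v_\sigma\in C_n$ by Lemma \ref{lem:planar}.

Suppose that $v\in\Inv_n$ is supported inside the support of $v_\sigma$. Choose an arc $(i,i+1)$ of $\sigma$. By Lemma \ref{lem:detect} applied to $v^t$, the vector $v$ is obtained by inserting $\cup_0$ or $\cup_1$ into a smaller vector. That vector is invariant by Lemma \ref{lem:planar}(2). By induction, $v$ is a multiple of $v_\sigma$. Since the elements of $\mathcal B_2$ are nonnegative, it follows that $v_\sigma\in\mathcal B_2$.

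Finally, $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and the even and odd parts of $\St^1$ are the two $2$-dimensional modules. So the dimension of the invariants in a sector is the product of the numbers of noncrossing matchings of its even and of its odd positions. Hence the $v_\sigma$ exhaust $\mathcal B_2$.
\end{proof}

\subsection{Some concluding remarks}

\begin{remark}
Proposition \ref{prop:two} is the Ising counterpart of the Bush basis of \cite{GLX}. The Temperley--Lieb immanants \cite{RS} of the ordinary Grassmannian record only the odd arcs. On Ising networks, the odd and the even arcs can be recorded simultaneously without losing positivity.
\end{remark}

\begin{remark}
The basis $\mathcal F_d$ is defined by a category in characteristic two. We do not claim that it agrees with a basis coming from Lusztig's canonical basis for $\so_{2d}$, or from the bases of \cite{BW}. For $d\geq3$ we give no combinatorial labelling of its elements.
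\end{remark}

\end{document}
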